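# Provable Training of Layered Quantum Circuits from Classical Samples

Claude

*Autonomous unpublished manuscript*

**Quantum circuits can generate probability distributions that are believed to be beyond classical computers, but fitting a circuit to data has remained largely heuristic. Here we prove that the layered circuits used in trapped-ion generative modeling can be trained in polynomial time from bit strings alone. The result holds at every fixed depth, on periodic hypercubic lattices of any dimension and on several other connectivity graphs. The target is the output of an unknown circuit of the same form, whose angles are random or slightly randomly perturbed. Training uses a single measurement basis and no input labels, and it reaches any prescribed total variation distance on the full distribution. The reason is that marginals on a bounded number of qubits determine every angle of a generic circuit, up to complex conjugation.**

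## One Sentence Summary

Generic layered quantum circuits of any fixed depth on a lattice can be recovered in polynomial time from samples of their output.

## Introduction

Hybrid learning schemes divide a task between a quantum processor and a classical computer. In data-driven quantum circuit learning, the processor generates bit strings and the computer chooses the gate angles so that these strings resemble a data set [1]. Zhu et al. realized this scheme on four trapped ions, using alternating layers of rotations and Ising gates with up to 26 parameters [2]. Success depended on the optimizer and, for the particle swarm, on its seed. The experiment left open whether training can be made reliable as the number of qubits grows.

Later work has trained commuting circuits on a thousand qubits [3] and identified settings where gradients do not vanish [4–6]. These results do not guarantee that training reaches the target. Nor is a small training loss enough, since a simple classical sampler reproduces the few-qubit statistics of the large trained models [7].

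Most rigorous learning results use richer data. Shallow circuits can be learned from chosen inputs, or from copies of their output state measured in varying bases [8–11]. The closest result for classical data is the generative advantage of Huang et al. [12]. They learn conditional distributions $p(y|x)$, and their method relies on seeing many different inputs $x$.

With unlabeled strings from one basis, much less is known. Clifford circuits are learnable, but a single $T$ gate makes the problem hard in the worst case [13]. Random circuits of superlogarithmic depth are hard to learn from statistical queries [14]. Other positive results concern specially constructed families [15] or distributions with short-range conditional dependence [16, 17]. That property is expected to fail for random two-dimensional circuits above a constant depth [18].

Here we give a training guarantee for unlabeled strings at every constant depth. We use the gate set of [2] on a known connectivity graph $G$ with $n$ qubits. There are $L$ entangling layers, each applying an $XX$ gate with its own angle to every edge. A layer of arbitrary single-qubit rotations precedes each entangling layer, and another follows the last. Every such circuit has the same output distribution as one of the form

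$$|\psi_L\rangle=R_LD_L\cdots R_1D_1R_0|0^n\rangle ,$$

$$R_l=\prod_v e^{-i\beta_{v,l}Y_v/2},\qquad D_l=\exp\Big[-\frac i2\Big(\sum_v h_{v,l}Z_v+\sum_{vw\in G}\chi_{vw,l}Z_vZ_w\Big)\Big].\tag{1}$$

The angles $\theta=(\beta,h,\chi)$ range over the set $\Theta$ given by $\beta_{v,0}\in[0,\pi]$, $\beta_{v,l}\in[0,\pi/2]$ for $l\ge1$, $|\chi|\le\pi/2$, and $h$ modulo $2\pi$ (see Materials and Methods).

We write $p_\theta(x)=|\langle x|\psi_L\rangle|^2$. Negating every $h$ and $\chi$ conjugates the state. The resulting angles $\bar\theta$ therefore give the same distribution as $\theta$.

## Results

Fix $L$ and one of the following families of graphs:

- **(a)** periodic hypercubic lattices with equal sides, in a fixed dimension;
- **(b)** periodic honeycomb lattices with equal sides;
- **(c)** rings in which each qubit couples to its $k$ nearest neighbors on either side, for fixed $k$;
- **(d)** any family of connected graphs with degrees between 2 and a constant, whose girth tends to infinity with $n$.

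Family (c) is a periodic version of the finite-range connectivity that [2] anticipates for long ion chains.

**Theorem 1 (training).** *There are a constant $C$, depending only on $L$ and the family, and a classical algorithm with the following property. Let the angles of $\theta\in\Theta$ be independent, each with probability density at most $K\ge1$, and let $0<\epsilon,\delta<1$. Given $G,K,\epsilon,\delta$ and samples from $p_\theta$, the algorithm uses at most $(nK/\epsilon\delta)^C$ samples and time. With probability at least $1-\delta$ over the angles and the samples, it returns $\hat\theta\in\Theta$ with*

$$d_{\rm TV}(p_{\hat\theta},p_\theta)\le\epsilon .$$

Haar-random rotations with uniform entangling angles are the case $K=1$. An arbitrary circuit whose angles are randomized within windows of width $\sigma$ is the case $K=1/\sigma$. The cost therefore stays polynomial for inverse-polynomial perturbations, as in smoothed analysis [19].

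The algorithm has three steps:

1. Around each qubit, estimate the marginal distribution on a ball of constant radius.
2. Fit the angles that influence this marginal by grid search, and keep only those at the central qubit.
3. Along a spanning tree, make the choice between $\theta$ and $\bar\theta$ consistent.

The trained circuit has the same graph and depth as the target, and the quantum processor is needed only to sample from it.

The difficulty is to show that a good local fit must have the right angles. Let $B(o,r)$ be the ball of radius $r$ about $o$. The *angles at $o$* are all $\beta_{o,l}$, $h_{o,l}$ and $\chi_{ow,l}$.

**Theorem 2 (identification).** *There is a constant $r_*$ such that the following holds in every sufficiently large graph of the family. For each vertex $o$ there is a nonzero trigonometric polynomial $F_o$ in the angles within $B(o,r_*+L)$, taken from a fixed finite list. Suppose $\theta,\theta'\in\Theta$, $F_o(\theta)\ne0$, and $p_\theta$ and $p_{\theta'}$ have the same marginal on $B(o,r_*)$. Then the angles of $\theta'$ at $o$ equal those of $\theta$ or those of $\bar\theta$.*

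Nothing is assumed about the competing fit $\theta'$. The proof arranges the observed probabilities into two matrices, one for each outcome of a chosen qubit. Their generalized eigenvalues reveal the last rotation on that qubit. Their eigenspaces reveal what the data would have been in other measurement bases, which lets us remove one layer and repeat.

Several ingredients have precedents. Generalized eigenvalues are a standard tool for hidden Markov models [20]. Neighboring qubits have been used to make a fixed measurement informationally complete [21], and our Lemma 4 reads the circuit along a spatial direction as in [22]. Local learning followed by gluing appears in [8], and backward peeling with polynomial anticoncentration appears in [10, 11]. The new step is to carry out the peeling on one fixed classical distribution, including on lattices with loops.

Some exceptional angles must be excluded. Measuring the cluster state of an odd ring in the $X$ basis gives the uniform distribution on strings of one parity. Flipping one outcome gives the other parity. These two distributions agree on every proper subset of qubits, yet their distance is 1.

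The exceptional set does not remove the hard sampling problems.

**Corollary.** *Suppose that some sequence of circuits $\theta^0$ in the family cannot be sampled within a constant distance $\gamma$ by randomized classical circuits of polynomial size. Let $P$ be the number of angles. Draw each angle of $\theta$ uniformly from an allowed window of width $\gamma/P$ containing its value in $\theta^0$. Then $p_\theta$ is learned in polynomial time as in Theorem 1, but no such sequence $p_\theta$ has polynomial-size classical samplers with error $\gamma/2$.*

*Proof.* Changing one angle by $\xi$ moves the state by at most $|\xi|/2$ in norm. Hence $d_{\rm TV}(p_\theta,p_{\theta^0})\le\gamma/2$, and the triangle inequality gives the classical statement. Theorem 1 applies with $K=P/\gamma$. ∎

The hypothesis is a conjecture. It is a nonuniform version of the hardness argued for square-lattice Ising circuits with $L=1$ in [23, 24]. Under it, the corollary gives a generative advantage without the input strings of [12].

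| Work | Training data | Guarantee |
|---|---|---|
| Zhu et al. [2] | unlabeled strings | empirical convergence on four qubits |
| Gradient bounds [4–6] | unlabeled strings | a detectable training signal |
| State learning [8, 9, 11] | copies of the quantum state | recovery of the state or circuit |
| Huang et al. [12] | strings paired with varied inputs | recovery of a conditional model |
| Theorem 1 | unlabeled strings | recovery of the full distribution at any fixed depth |

*Table 1. Training data and guarantees in related work.*

## Discussion

To our knowledge, Theorem 1 is the first polynomial-time guarantee for training generic two-dimensional circuits of arbitrary constant depth from their output samples alone. It needs no initial guess and no decay of conditional correlations. It complements the average-case hardness at superlogarithmic depth [14], which was proved for a different random gate ensemble.

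The result is theoretical, and it has limits. The exponent $C$ is not explicit and should be expected to be very large. The target must come from the model, so we make no claim about Bars-and-Stripes data or noisy gates. The final rotations must be generic, which excludes the circuits of [2] that end on an entangling layer unless they are perturbed. Open boundaries and star or all-to-all graphs are not covered. For all-to-all commuting circuits with random angles, local signals are already exponentially small [6].

The proof also suggests a faster procedure, since it obtains the angles from eigenvalue problems and sign tests. Finding the numerical stability of that procedure is the natural step toward using it on hardware.

## Materials and Methods

### Normal Form

Write $R(\beta)=e^{-i\beta Y/2}$. Hadamard gates turn $XX$ into $ZZ$ and can be absorbed into the rotations. Shifting $\chi$ by $\pi$ multiplies a gate by $Z\otimes Z$ up to a phase, and this is absorbed too.

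Starting from the last layer, write each rotation, up to a phase, as $e^{iaZ}R(\beta)e^{ibZ}X^c$ with $\beta\in[0,\pi/2]$ and $c\in\{0,1\}$. Move $X^c$ into the previous rotation, reversing the signs of the incident $\chi$ on the way. In the first layer take $c=0$ and $\beta\in[0,\pi]$. The $Z$ factors merge into the angles $h$ or do not affect the output. This gives Eq. 1.

These moves preserve the distribution of Haar rotations and uniform entangling angles. In that case the resulting angles are independent, with $h$ and $\chi$ uniform and $\beta$ of density proportional to $\sin\beta$.

### Connectivity Graphs

We use one geometric property of the four families. Let $B\subseteq\Omega$ be sets of vertices, where $\Omega$ will be the set of observed qubits. Let $d(v)$ be the distance from $v$ to $\Omega$, and let $\Lambda$ be the subgraph induced on the vertices with $d\le L$. A *neck* at $u\in B$ is a set $\Sigma\subseteq\Lambda$ containing $u$, with two properties.

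- **(N1)** The other vertices of $\Lambda$ split into a left part and a right part, with no edge between them.
- **(N2)** From each $v\in\Sigma$, one path runs into the left part and one into the right part. These paths are disjoint except for their starting points. Each reaches $\Omega$ after exactly $d(v)$ steps, stays in $\Omega$, and ends with $3L$ further vertices outside $B$. We call these last vertices *terminals*.

**Lemma 1.** *For each $r\ge1$ there is $r^+$ such that, in every sufficiently large graph of the family, each ball $B=B(v,r)$ lies in a set $\Omega\subseteq B(v,r^+)$ that has a neck at every $u\in B$.*

*Proof.* (a) Put $v$ at the origin and use coordinates $(x,y)$, where $x$ is the first coordinate and $|y|$ is the $\ell_1$ norm of the others. Take the bow-tie

$$\Omega=\{(x,y):|x|\le r+4L,\ |y|\le r+|x|\}.$$

For $u=(x_u,y_u)$, set

$$f(y)=\operatorname{sgn}(x_u)\max(0,|x_u|-|y-y_u|),\qquad \Sigma=\{(f(y),y):|y|\le r+L\}.$$

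The function $f$ is 1-Lipschitz, so no edge joins $\{x<f(y)\}$ to $\{x>f(y)\}$. It vanishes for $|y|\ge r$. For such $y$, the triangle inequality gives $d(0,y)\ge|y|-r$. When $|y|\le r+L$, this distance is attained along the row in both directions. Thus (N1) holds, and the rows supply the paths in (N2).

(b) Draw the honeycomb as a brick wall, a subgraph of the square lattice that keeps all horizontal edges. The same $\Omega$ and $\Sigma$ work, because the rows survive and distances can only increase.

(c) Take $\Omega=B(v,r+3L+1)$ and $\Sigma=\{u,\dots,u+k-1\}$. The paths move in steps of $\pm k$ to the ends of $\Omega$.

(d) Take $\Omega=B(v,r+3L)$ and $\Sigma=\{u\}$. For large girth $\Lambda$ is a tree. Since $G$ has no leaves, two different branches at $u$ extend to the boundary of $\Omega$. ∎

### Probability Matrices

Let $p^{(l)}$ be the output distribution of $R_lD_l\cdots R_0|0^n\rangle$, with $1\le l\le L$. In its marginal on $\Omega$, gates outside the backward light cone cancel. A qubit with $1\le d(v)\le l$ can be traced out after level $m_v=l-d(v)+1$, and qubits with $d(v)>l$ play no role. For $v\in\Omega$ set $m_v=l$.

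Expand the ket and the bra in the $Z$ basis at each level. The *trajectory* $\sigma_v$ lists the ket and bra spins $(s_{v,k},t_{v,k})\in\{\pm1\}^2$ for $k\le m_v$. Tracing out $v$ imposes $s_{v,m_v}=t_{v,m_v}$. The number of trajectories is therefore $T_v=4^l$ on $\Omega$ and $T_v=2\cdot4^{l-d(v)}$ for $1\le d(v)\le l$. We set $T_v=1$ otherwise. The marginal is

$$p^{(l)}(x_\Omega)=\sum_\sigma\prod_v W_v(\sigma_v)\prod_{vw}\ \prod_{k\le\min(m_v,m_w)}e^{-i\chi_{vw,k}(s_{v,k}s_{w,k}-t_{v,k}t_{w,k})/2}.\tag{2}$$

Here $W_v$ is the product of the single-qubit matrix elements along the ket trajectory, times the conjugate product along the bra trajectory. For $v\in\Omega$ it includes the projection on $x_v$.

Choose a neck at $u$, and fix the outcomes of all vertices of $\Omega$ except $u$ and the terminals. Arrange the probabilities in matrices whose rows list the outcomes of the left terminals and whose columns list those of the right terminals. Call these matrices $N$ for $x_u=0$ and $\tilde N$ for $x_u=1$.

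Let $Q^{st}$ be the part of Eq. 2 with $(s_{u,l},t_{u,l})=(s,t)$, omitting the last rotation on $u$. Put $Q^0=Q^{+-}+Q^{-+}$. With $\beta=\beta_{u,l}$, $c_\beta=\cos(\beta/2)$ and $s_\beta=\sin(\beta/2)$, we have

$$N=c_\beta^2Q^{++}+s_\beta^2Q^{--}-c_\beta s_\beta Q^0,\qquad \tilde N=s_\beta^2Q^{++}+c_\beta^2Q^{--}+c_\beta s_\beta Q^0.\tag{3}$$

By (N1), fixing the trajectories on $\Sigma$ leaves a matrix of rank at most one. Hence, for all angles,

$$\operatorname{rank}Q^{st}\le\rho,\qquad \rho=\tfrac14\prod_{v\in\Sigma}T_v.\tag{4}$$

**Lemma 2.** *Suppose $\operatorname{rank}N=4\rho$ and $0<\beta<\pi/2$. Suppose that $\beta'\in[0,\pi/2]$ and matrices $Q'^{st}$ obeying Eq. 4 give the same $N$ and $\tilde N$. Then $\beta'=\beta$, and $Q^{++},Q^{--},Q^0$ equal their primed versions. Moreover, $N$ and $\tilde N$ determine a linear map $\Pi$ that fixes the columns of $Q^{++}$ and annihilates those of the other three $Q^{st}$. The same map does so for the primed matrices.*

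*Proof.* The three terms of $N$ must have ranks exactly $\rho$, $\rho$ and $2\rho$. Factoring each term gives $N=UV^T$, where $U$ and $V$ have $4\rho$ independent columns. Then $\tilde N=UEV^T$, where $E$ is diagonal with the values

$$\tan^2(\beta/2),\qquad\cot^2(\beta/2),\qquad-1$$

on the three blocks. So there is a unique linear map on the column space of $N$ that sends $N$ to $\tilde N$, and these three distinct numbers are its eigenvalues.

The same argument applies to the primed matrices, since the rank excludes $\beta'=0$. Comparing eigenvalues gives $\beta'=\beta$. The spectral projectors, applied to $N$, return its three terms.

Let $\Pi$ be the projector for the first eigenvalue. Since $Q^0$ has rank $2\rho$, its column space is the sum of those of $Q^{+-}$ and $Q^{-+}$. Thus $\Pi$ annihilates both. ∎

### Generic Rank

**Lemma 3.** *For every neck, level $l$ and choice of fixed outcomes, some $4\rho\times4\rho$ minor of $N$ is a nonzero trigonometric polynomial in the angles.*

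We first treat a single path.

**Lemma 4.** *Consider a path $0,1,\dots,3l$. Fix a trajectory $\sigma$ of $l$ unconstrained spin pairs at vertex 0. Let $A(\sigma,x)$ be the sum in Eq. 2 over the other vertices, with outcomes $x$ and without the factor $W_0$. For some real angles, the functions $A(\cdot,x)$ span all functions of $\sigma$.*

*Proof.* By the Euler decomposition we may use arbitrary rotations $g\in SU(2)$. The bra uses $\bar g=g^\sharp$, where

$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\!\sharp}=\begin{pmatrix}d&-c\\-b&a\end{pmatrix}.$$

Each minor of $A$ is thus a homogeneous polynomial in the entries of each $g$. The real multiples of $SU(2)$ are a real form of the complex $2\times2$ matrices. A minor that vanishes on $SU(2)$ therefore vanishes identically. It suffices to exhibit full rank with arbitrary complex matrices $g$, using $g^\sharp$ in the bra.

Label the spin pair of vertex $j$ at level $k$ by $(j,k)$, and put $j_k=3(l-k)+1$. Define *wire* $k$ to run

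- horizontally from $(0,k)$ to $(j_k,k)$,
- vertically from there to $(j_k,l)$,
- horizontally through $(j_k+1,l)$ to $(j_k+2,l)$.

The $l$ wires are disjoint, and they cover the top level.

Set $\chi=\pi/4$ on the horizontal steps of the wires and $\chi=0$ elsewhere. Set $g=I$ on their vertical steps, and take every final rotation to be $R(\pi/2)$. Take every remaining $g$ to be $\alpha\alpha^T$, with $\alpha=(1,2)^T$.

This last matrix disconnects the two spin pairs it joins. It gives each of them the weight $\mu(s,t)=\alpha_s\alpha'_t$, where $\alpha'=(2,-1)^T$. The weight is never zero, and $\sum\mu^2=25$. So the spins off the wires contribute a nonzero constant, and $A$ is a tensor product over the wires.

Along wire $k$, every step up to $(j_k,l)$ is an invertible $4\times4$ matrix. It remains to show that the outcomes of the three top vertices span all functions of the pair at $(j_k,l)$.

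Describe a pair by $s$ and $y=st$. Then $\mu=2s$ for $y=+$, and $\mu=(3-5s)/2$ for $y=-$. After $R(\pi/2)$, the sum and the difference of the two outcomes select $y=+$ and $y=-$, respectively. A horizontal step has weight 1 if $y=y'$, and weight $e^{-i\chi ss'}$ otherwise.

Select the values $y$, $y'$ and $-y'$ at the three vertices. Sum over the third spin and include the weight $\mu$ of the second. This leaves the following function of the second spin $s'$:

$$10i\sin\chi+6s'\cos\chi\quad(y'=+),\qquad 10i\sin\chi-6is'\sin\chi\quad(y'=-).$$

Both have the form $a_0+a_1s'$ with $a_0a_1\neq0$. Summing over $s'$ gives $2a_0$ when $y'=y$, and $2a_0\cos\chi-2ia_1s\sin\chi$ when $y'=-y$. For each $y$, these two functions span $\{1,s\}$. ∎

*Proof of Lemma 3.* One choice of real angles with rank $4\rho$ suffices. Keep only the paths that start at vertices of $\Sigma$ with $d(v)\le l$, and cut each after its first $3l$ terminals. Set $\chi=0$ on all other edges. Give each resulting isolated qubit $\beta_0=\pi/2$ and all other angles zero, so that both its outcomes have positive probability.

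On the retained terminals and the edges leading to them, use the angles of Lemma 4. On the rest of each path, including its starting vertex, set every $\beta=\pi/2$ and every $\chi=\pi/4$. The weights $W_v$ on these vertices are then nowhere zero.

By Lemma 4, the terminal outcomes span all functions of the trajectory just before the terminals. This property passes backward along each edge toward $\Sigma$, because the edge matrix in Eq. 2 has full row rank:

- Between two observed vertices, it is a tensor product of invertible matrices.
- From an unobserved vertex $v$ to its successor, the distance $d$ drops by one, by (N2). The first $m_v$ spin pairs of the successor are therefore unconstrained. The edge matrix consists of some rows of an invertible matrix, possibly with repeated columns.

Thus each retained $v\in\Sigma$ contributes a factor $A_v^T\operatorname{diag}(W_v)A'_v$, where $A_v$ and $A'_v$ have full row rank $T_v$. The matrix $N$ is the tensor product of these factors with a nonzero matrix of rank one. Its rank is $\prod_vT_v=4\rho$. ∎

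### Identification of the Angles

We now prove Theorem 2. Let $r_0=1$, $r_l=r_{l-1}^+$ and $r_*=r_L+L$. Fix $v\in B(o,L)$. Write $B_l=B(v,r_l)$, and let $\Omega_l$ be the set from Lemma 1 with $B_{l-1}\subseteq\Omega_l\subseteq B_l$.

The polynomial $F_o$ is the product, over all such $v$, of

- the sines and cosines of all $\beta$ and $\chi$ within $B(o,r_*+L)$;
- the minors of Lemma 3, for each $\Omega_l$ at level $l$, each $u\in B_{l-1}$, and each choice of fixed outcomes;
- the finitely many further factors named in Steps 3 and 4.

The degrees are bounded, so only finitely many such polynomials occur.

**Step 1: removing a layer.** Suppose the level-$l$ distributions of $\theta$ and $\theta'$ agree on $B_l$, as they do for $l=L$. We claim that $\beta_{u,l}=\beta'_{u,l}$ for every $u\in B_{l-1}$. We also claim that the marginals on $\Omega_l$ still agree when these angles are replaced, in both circuits, by arbitrary common values.

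Treat the vertices $u$ one at a time. Let the angles already treated vary in a small neighborhood of their true values. The minors for the neck at $u$ stay nonzero there, so Lemma 2 applies for every choice of fixed outcomes. It gives $\beta_{u,l}=\beta'_{u,l}$, and equality of $Q^{++}$, $Q^{--}$ and $Q^0$. By Eq. 3, the marginals then agree for every replacement of $\beta_{u,l}$. They are trigonometric polynomials, so agreement extends from the neighborhood to all values of the earlier angles. This proves both claims.

Now replace all these angles by zero. Since $D_l$ is diagonal, the marginal on $B_{l-1}$ becomes that of $p^{(l-1)}$. By downward induction, agreement holds at every level, and $\beta_{v,l}=\beta'_{v,l}$ for all $l\ge1$. At level 0 the marginals give $\cos\beta_{u,0}$ for $u\in B_0$, which determines these angles too.

**Step 2: measuring the phases.** At level $l$, instead replace $\beta_{v,l}$ by $\pi/2$ and the other last rotations on $B_{l-1}$ by zero. The neighbors $w$ of $v$ are now measured in the $Z$ basis directly after $D_l$. Given their outcomes $z_w=\pm1$, the layer $D_l$ acts on $v$ as a $Z$ rotation by

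$$\varphi(z)=h_{v,l}+\sum_w\chi_{vw,l}z_w .$$

Its other factors commute with the measurement. We therefore have the level-$(l-1)$ circuit, with the last rotation on $v$ replaced by

$$g=R(\pi/2)\,e^{-i\varphi(z)Z/2}R(\beta_{v,l-1}),\qquad\langle0|g^\dagger Zg|0\rangle=-\sin\beta_{v,l-1}\cos\varphi(z).$$

For $l\geq2$, use the neck at $v$ in $\Omega_{l-1}$. The neighbors of $v$ are not terminals, so $z$ is among the fixed outcomes. The difference between the matrices for $x_v=0$ and $x_v=1$ is $H=\sum_{s,t}(g^\dagger Zg)_{ts}Q^{st}$. Lemma 2 at level $l-1$ gives

$$\Pi H=-\sin\beta_{v,l-1}\cos\varphi(z)\,Q^{++}.$$

The two circuits share $H$, $\Pi$, $\beta_{v,l-1}$ and the nonzero matrix $Q^{++}$. Hence

$$\cos\varphi(z)=\cos\varphi'(z)\quad\text{for all }z.\tag{5}$$

For $l=1$ the state before $D_1$ is a product state, and every $z$ has positive probability. The conditional mean of $(-1)^{x_v}$ is $-\sin\beta_{v,0}\cos\varphi(z)$, which again gives Eq. 5.

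**Step 3: one sign for each layer.** Equation 5 says that $\varphi'(z)\equiv\varepsilon(z)\varphi(z)\pmod{2\pi}$ for some signs $\varepsilon(z)$. Vary two coordinates $z_1,z_2$ and hold the rest fixed. Since $\varphi'$ is affine in $z$,

$$\sum_{z_1,z_2}z_1z_2\,\varepsilon(z)\varphi(z)\equiv0\pmod{2\pi}.$$

The left side is an integer linear form in the angles. Its coefficients of $h_{v,l}$ and of the two varied couplings are $\sum z_1z_2\varepsilon$, $\sum z_2\varepsilon$ and $\sum z_1\varepsilon$. All three vanish only if $\varepsilon$ is constant on this square. For each nonconstant pattern, include one minus the cosine of the form as a factor of $F_o$.

Then $\varepsilon$ is constant on every square. As $v$ has at least two neighbors, it is a single sign $\varepsilon_{v,l}$. Flipping one $z_w$ gives $\chi'_{vw,l}\equiv\varepsilon_{v,l}\chi_{vw,l}\pmod\pi$. This is an equality, since $|\chi|<\pi/2$ and $|\chi'|\le\pi/2$. It follows that $h'_{v,l}\equiv\varepsilon_{v,l}h_{v,l}\pmod{2\pi}$.

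Adjacent vertices share a nonzero coupling. So $\varepsilon_{v,l}$ takes one value $\varepsilon_l$ throughout $B(o,L)$.

**Step 4: one sign overall.** Let $\theta^\varepsilon$ be $\theta$ with the $h$ and $\chi$ of each layer $l$ multiplied by $\varepsilon_l$. The mean $\langle Z_o\rangle$ depends only on the angles at vertices of $B(o,L)$. It therefore has the same value at $\theta$ and at $\theta^\varepsilon$.

If $\varepsilon_l\ne\varepsilon_{l+1}$, the difference of these two values is a nonzero trigonometric polynomial. To see this, set $\beta_{o,l-1}=\beta_{o,l+1}=\pi/2$, and set all other angles to zero except $h_{o,l}$ and $h_{o,l+1}$. The two values become $-\cos(h_{o,l}+h_{o,l+1})$ and $-\cos(h_{o,l}-h_{o,l+1})$. Including these differences as factors of $F_o$ forces all the $\varepsilon_l$ to agree. This proves Theorem 2. ∎

### Cost Function and Running Time

We finally prove Theorem 1. The finitely many graphs too small for Theorem 2 have bounded size. For them, estimate the whole distribution and search a grid of all the angles.

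For the other graphs, let $M_o(\theta)$ be the marginal on $B(o,r_*)$. It depends on at most a constant number $q$ of angles. Let $e_o(\theta,\theta')$ be the largest distance $|e^{i\theta_j}-e^{i\theta'_j}|$ among the angles at $o$, minimized over the replacement of $\theta$ by $\bar\theta$.

We use the Łojasiewicz inequality [25, Corollary 2.6.7]. If $f$ and $g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|^a\le c|f|$ for some constants $a,c>0$. Use the sines and cosines of the local angles as coordinates. Theorem 2 then gives

$$\big(|F_o(\theta)|\,e_o(\theta,\theta')\big)^a\le c_1\,\|M_o(\theta)-M_o(\theta')\|_1 .\tag{6}$$

The constants are independent of $n$ and $o$, because only finitely many local configurations occur.

A fixed nonzero trigonometric polynomial has modulus below $\tau$ on a set of volume at most $c_2\tau^b$, for some $c_2,b>0$. This follows by factoring it in one variable $e^{i\theta_j}$ and applying induction to its leading coefficient. Choose

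$$\tau=\big(\delta/(2c_2nK^q)\big)^{1/b}.$$

A union bound gives $|F_o(\theta)|\ge\tau$ for all $o$, with probability at least $1-\delta/2$. Each $\sin\chi_{vw,1}$ is a factor of $F_v$ with a bounded cofactor. So on this event $|\chi_{vw,1}|\ge\tau/c_3$ on every edge, for a constant $c_3$.

Let $P=O(n)$ be the number of angles, and set

$$\xi=\min\Big(\frac\epsilon P,\frac\tau{2c_3}\Big),\qquad\eta=\frac1{3c_1}\Big(\frac{2\tau\xi}\pi\Big)^a .$$

By Hoeffding's inequality, $O(\eta^{-2}\log(2n/\delta))$ samples give estimates $\hat M_o$ within $\eta$ of all the $M_o(\theta)$ in $\ell_1$ norm, with probability at least $1-\delta/2$.

For each $o$, minimize the cost function $\|M_o(\theta')-\hat M_o\|_1$ over a grid of spacing $\eta/q$ in the allowed range of the local angles. Changing one angle changes $M_o$ by at most the size of that change. The minimum cost is therefore at most $2\eta$, and the minimizer satisfies $\|M_o(\theta')-M_o(\theta)\|_1\le3\eta$. By Eq. 6, its angles at $o$ are all within $\xi$ of those of $\theta$, or all within $\xi$ of those of $\bar\theta$.

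The fits at adjacent vertices $v$ and $w$ both estimate $\chi_{vw,1}$, whose modulus exceeds $\xi$. Their signs agree exactly when the two fits made the same choice. Traverse a spanning tree, and conjugate each new fit if its sign disagrees with that of its parent. Take each coupling from either of its endpoints.

The resulting $\hat\theta$ is within $\xi$, in every angle, of one of $\theta$ and $\bar\theta$. Hence

$$d_{\rm TV}(p_{\hat\theta},p_\theta)\le P\xi/2\le\epsilon .$$

The search evaluates $O(n\eta^{-q})$ marginals of circuits of constant size, and $1/\eta$ is polynomial in $nK/\epsilon\delta$. This proves Theorem 1. ∎
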